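\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notes}{Notes}

\def\R{{\mathbb R}}\def\C{{\mathbb C}}\def\Z{{\mathbb Z}}\def\P{{\mathbb P}}
\def\d{{\rm d}}\def\w{\wedge}\def\db{\bar\partial}\def\O{{\mathcal O}}
\def\Re{\mathop{\rm Re}\nolimits}
\DeclareMathOperator\GG{G}

\begin{document}

\title{Coassociative $K3$ Surfaces with a Node}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof that a nodal $K3$ surface in a Calabi--Yau
3-fold survives small closed perturbations of the product $\GG_2$ structure,
as a coassociative 4-fold with a conical singularity, if the harmonic
functions of low degree on its tangent cone are linear. The proof reduces to
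two scalar equations. We show that the condition on the cone can fail, and
that it can be arranged by unfolding a $D_4$ singularity. We deduce Lotay's
theorem on conically singular coassociative 4-folds in compact manifolds with
$\GG_2$ holonomy.
\end{abstract}

\section{Introduction}

A 4-fold in a 7-manifold with a $\GG_2$ structure $\varphi$ is
\emph{coassociative} if $\varphi$ vanishes on it \cite{HarLaw}. The main
theorem of Lotay's paper \cite[Theorem 1.3]{Lotay} produces coassociative
4-folds with conical singularities in compact manifolds with holonomy $\GG_2$,
by following nodal $K3$ surfaces through Kovalev's twisted connected sum
construction \cite{Kovalev}. We give a new proof of this theorem.

\subsection{Motivation}

The argument in \cite{Lotay} uses regularity theory for minimal currents, the
obstruction theory of \cite{Lotaycs} (modelled on Joyce's work \cite{Joyce}),
the spectrum of the curl operator on Berger spheres and circle bundles, and a
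continuity argument over all quadric cones. Englebert \cite{Englebert} later
studied the whole fibration through a deformation and gluing theory for
singular Cayley submanifolds.

We need none of these. A node is exactly a cone in Morse coordinates. If the
whole affine group of $\R^7$ is allowed to act near it, no moduli space of
cones is required. The linearized equation then splits into a Laplace equation
and a $\db$-equation for \emph{functions}. The closest earlier ideas are
Lotay's reduction of the curl operator to the Laplacian on the link of a
complex cone \cite[Theorem 6.5]{Lotay} and Moore's use of $\db$ for Cayley
deformations of complex surfaces \cite{Moore}.

There is a second reason to revisit the theorem. The continuity argument
\cite[Corollary 6.11]{Lotay} asserts that every quadric cone has stability
index zero in its natural family. This is false, by Proposition
\ref{coneprop}. The shape of the cone at a node depends on a Ricci-flat metric
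which is not known explicitly, so a suitable node has to be found. This is the
purpose of $\S$\ref{divsec} and $\S$\ref{findsec}. If that corollary were
granted, $\S$\ref{defsec} and $\S$\ref{tcssec} would be the whole proof.

\subsection{Summary}

In $\S$\ref{cssec} we call a node \emph{tame} if every homogeneous harmonic
function of degree in $(0,1]$ on its tangent cone is linear, and we prove the
following.

\begin{thm}\label{persthm}
Let $f$ be a holomorphic function on a Calabi--Yau 3-fold $(Y,\omega,\Omega)$.
Suppose that $N=f^{-1}(0)$ is compact and connected, that $H^1(N,\O_N)=0$, and
that the only critical point of $f$ on $N$ is a tame node. Let
$\varphi=\d\theta\w\omega+\Re\Omega$ on $\mathcal S^1\times Y$. If $\psi$ is a
smooth closed 3-form which is sufficiently small in $C^{10}$ on a fixed
neighbourhood of $\{0\}\times N$, then $N$ deforms to a 4-fold with one
conical singularity which is coassociative for $\varphi+\psi$.
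\end{thm}

In $\S$\ref{divsec} we find anticanonical divisors with a $D_4$ singularity on
Fano 3-folds. Unfolding such a point changes the metric very little but gives
nodes of many shapes, and in $\S$\ref{exsec} Brouwer's theorem selects a tame
one. This gives Lotay's theorem.

\begin{thm}\label{mainthm}
For any two maximal deformation families of Fano 3-folds there is a twisted
connected sum of members of these families such that, for every large neck
length $T$, the compact holonomy $\GG_2$ manifold $M_T$ contains a
coassociative $K3$ surface with a conical singularity.
\end{thm}

\begin{notes}
(a) The construction blows up a smooth curve which is the base of an
anticanonical pencil \cite[Definition 7.3]{Lotay}. Such a pencil exists
exactly when $|-K_X|$ is free, which holds for 103 of the 105 families. This
is our standing assumption. For the other two families the manifolds of
\cite{Lotay} are not defined, and we claim nothing.

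(b) Fano families are numbered as in the tables of \cite{IP}, and $S_d$ is a
del Pezzo surface of degree $d$.
\end{notes}

\section{Conical singularities}\label{cssec}

This section contains all of the coassociative geometry.

\subsection{Coassociative 4-folds}

Let $\varphi_0=\d\theta\w\omega_0+\Re\Omega_0$ on $\R^7=\R\oplus\C^3$. Its
orbit under ${\rm GL}(7,\R)$ is open, and its stabilizer $\GG_2$ is transitive
on $\mathcal S^6$. On a coassociative 4-fold, $v\mapsto v\lrcorner\varphi$
identifies normal vectors with self-dual 2-forms \cite{McLean}. We recall
\cite[Definition 3.2]{Lotay}.

\begin{dfn}\label{csdfn}
A compact 4-fold, smooth away from $p$, has a \emph{conical singularity} at
$p$ with rate $\mu\in(1,2)$ if the following holds in a chart centred at $p$
which identifies $\varphi|_p$ with $\varphi_0$. Near $p$ the 4-fold is
parametrized by $y\mapsto y+v(y)$, where $y$ lies on a cone with smooth
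compact link, $v$ is normal to the cone, and $|\nabla^jv|=O(r^{\mu-j})$ for
all $j$, with $r=|y|$.
\end{dfn}

It suffices to have these estimates in any chart, with $v$ not necessarily
normal. Indeed, a linear change of chart preserves them, and so does
reparametrizing by the nearest point on the new cone.

\subsection{Quadric cones}

\begin{dfn}
A nondegenerate quadric cone $C\subseteq\C^3$ is \emph{tame} if every
homogeneous harmonic function on $C$ of degree in $(0,1]$ is real linear. A
node of a surface in a K\"ahler 3-fold is tame if its tangent cone is tame in
a unitary frame.
\end{dfn}

Degree $\lambda$ corresponds to the eigenvalue $\lambda(\lambda+2)$ on the
link, and the linear functions give six eigenfunctions with eigenvalue 3. So
$C$ is tame exactly when the seventh positive eigenvalue exceeds 3, which is
an open condition.

\begin{prop}\label{coneprop}
The cone $C_\epsilon=\{z_3^2=2\epsilon z_1z_2\}$ is tame for
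$0<\epsilon\leq1$, and is not tame for large $\epsilon$.
\end{prop}

\begin{proof}
Consider an eigenfunction on the link with eigenvalue $\nu\in(0,3]$. We may
assume that it has weight $m\geq0$ under the Hopf action, so it is a section
of $\O(m)$ over the conic in $\P^2$. The Bochner--Kodaira formula gives
$\nu\geq m(m+2)$, with equality only for holomorphic sections. So either it is
linear, or $m=0$ and it is an eigenfunction on the conic.

Parametrize the conic by
$[e^{s+i\vartheta}:e^{-s-i\vartheta}:\sqrt{2\epsilon}]$, and put $c=\cosh2s$
and $\phi=\log(c+\epsilon)$. The metric is $\rho(\d s^2+\d\vartheta^2)$, where
$\rho=\phi''/4=(1+\epsilon c)/(c+\epsilon)^2$. An eigenfunction
$w(s)e^{ik\vartheta}$ satisfies $-w''+k^2w=\nu\rho w$. For $W_1=e^{-\phi/2}$,
$W_0=\phi'$ and $\epsilon\leq1$ we have
$$-\frac{W_1''}{W_1}+1=3\rho+\frac{\epsilon}{c+\epsilon}>3\rho,\qquad
-\frac{W_0''}{W_0}=\frac{4(2-\epsilon^2+\epsilon c)}{(c+\epsilon)^2}
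\geq4\rho.$$
If $k\neq0$, Sturm comparison with $W_1>0$ on a nodal interval of $w$ gives
$\nu>3$. If $k=0$ then $w$ has a zero, so after reflecting it has a nodal
interval in $(0,\infty)$. There $W_0>0$, and comparison gives $\nu\geq4$.
Infinite endpoints contribute no boundary terms, since the functions are
bounded and their derivatives tend to zero. Hence $C_\epsilon$ is tame.

Now let $\epsilon\to\infty$ and $s_0=\frac14\log\epsilon$. The band
$|s|\leq s_0$ has area $\pi\phi'(s_0)\to0$, out of a total of $2\pi$. The odd
function equal to $s/s_0$ on the band and to $\pm1$ elsewhere has energy
$4\pi/s_0$. So the first positive eigenvalue tends to zero.
\end{proof}

\begin{remark}
By the index formula in its proof, \cite[Corollary 6.11]{Lotay} says that all
quadric cones are tame. The pinching which contradicts it is classical; Dimler
\cite{Dimler} uses similar degenerations for other calibrated cones.
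\end{remark}

\subsection{Deformation theory}\label{defsec}

Assume the hypotheses of Theorem \ref{persthm}, let $p$ be the node and put
$\hat N=N\setminus\{p\}$. By the holomorphic Morse lemma there are coordinates
at $p$ in which $f$ is a quadratic form and
$(\omega,\Omega)|_p=(\omega_0,\Omega_0)$. In this chart $N$ equals its tangent
cone $C$. Let $\chi$ be a cutoff function on $\mathcal S^1\times Y$, supported
in the chart and equal to 1 near $p$.

Write $C^{k,\alpha}_\mu$ for the usual weighted H\"older space of tensors on
$\hat N$ with $|\nabla^j\xi|=O(r^{\mu-j})$. Choose $\mu\in(1,\frac32)$ so that
no homogeneous harmonic function on $C$ has degree in $(1,\mu]$, and put
$\alpha=2\mu-2$. We use one standard fact \cite{LM,Marshall}: the Laplacian
$C^{4,\alpha}_\mu\to C^{2,\alpha}_{\mu-2}$ on functions is Fredholm, and its
index is minus the number of independent homogeneous harmonic functions on $C$
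with degree in $[0,\mu)$. By tameness the index is $-7$.

\begin{dfn}
Let $\mathcal V$ be the space of vector fields $\chi a+v$ along $\hat N$, where
$a$ is an affine vector field on $\R^7$ and $v\in C^{4,\alpha}_\mu$. Let
$\mathcal B$ be the Banach space of \emph{closed} 3-forms on $\hat N$ which lie
in $\chi\Lambda^3(\R^7)^*|_{\hat N}\oplus C^{3,\alpha}_{\mu-1}$. Define
$D:\mathcal V\to\mathcal B$ by $Dw=\d\big((w\lrcorner\varphi)|_{\hat N}\big)$.
\end{dfn}

Define a holomorphic 2-form on $\hat N$ by $\Omega=\d f\w\Omega_N$, so that
$|\Omega_N|\sim r^{-1}$. If $u=\d\theta(w)$ and $h=\d f(w)$, then
\begin{equation}\label{Deq}
Dw=\d u\w\omega+\Re(\db h\w\Omega_N).
\end{equation}

\begin{lem}\label{scalarlem}
\emph{(a)} Every real 4-form in $C^{2,\alpha}_{\mu-2}$ with integral zero
equals $i\db\partial u\w\omega$ for some $u\in\chi\ell+C^{4,\alpha}_\mu$, with
$\ell$ real linear on $\C^3$.

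\emph{(b)} Every $\db$-closed $(0,1)$-form $\eta\in C^{3,\alpha}_\mu$ equals
$\db(\d f(w))$ for some $w\in\mathcal V$ tangent to $Y$.
\end{lem}

\begin{proof}
(a) The operator is a multiple of the Laplacian, and each $\ell$ is harmonic
near $p$. Adjoining the six functions $\chi\ell$ raises the index to $-1$.
Integration by parts shows that an element of the kernel is constant, hence
zero, and that the image consists of forms with integral zero. Having
codimension one, the image contains all such forms.

(b) The surface $N$ is an orbifold, with a chart $\C^2\to C=\C^2/\pm1$ in which
$r\sim|\zeta|^2$. The coefficients of $\eta$ in this chart are
$O(|\zeta|^{2\mu+1})=O(|\zeta|^{3+\alpha})$, with the corresponding H\"older
bounds. So $\eta$ is of class $C^{3,\alpha}$ on the orbifold and has zero
3-jet at $p$. Since $H^1(N,\O_N)=0$, Hodge theory gives an orbifold function
$h$ of class $C^{4,\alpha}$ with $\db h=\eta$ and $h(p)=0$.

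The Taylor polynomial $h_0$ of $h$ of degree 4 is even and holomorphic, so it
is a polynomial of degree at most 2 on $\C^3$ with no constant term. As $f$ is
a nondegenerate quadratic form, $h_0=\d f(a)$ for a complex affine vector field
$a$. The remainder $h-\chi h_0$ lies in $C^{4,\alpha}_{\mu+1}$, because
$4+\alpha=2(\mu+1)$. Since $|\d f|\sim r$, it equals $\d f(v)$ for some
$v\in C^{4,\alpha}_\mu$.
\end{proof}

\begin{prop}\label{surjprop}
The map $D:\mathcal V\to\mathcal B$ has a bounded right inverse.
\end{prop}

\begin{proof}
Let $\gamma\in\mathcal B$. As the orbit of $\varphi_0$ is open, every constant
3-form is $\mathcal L_a\varphi_0$ for some linear $a$. Subtracting $D(\chi a)$,
we may assume that $\gamma\in C^{3,\alpha}_{\mu-1}$.

Since $\gamma$ is real and closed, $i\db\gamma^{2,1}=i\,\d\gamma^{2,1}$ is
real. It has integral zero by Stokes' theorem. Lemma \ref{scalarlem}(a) gives
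$u=\chi\ell+u'$ with $\db(\gamma-\d u\w\omega)^{2,1}=0$. By transitivity on
$\mathcal S^6$ there is $a\in\mathfrak g_2$ with $\d\theta(a)=\ell$ on $\C^3$.
Put $w=\chi a+u'\partial_\theta$. Then $Dw\in C^{3,\alpha}_{\mu-1}$, because
$a$ preserves $\varphi_0$. Subtracting $Dw$ and using \eqref{Deq}, we may also
assume that $\db\gamma^{2,1}=0$.

Now $\gamma=\Re(\eta\w\Omega_N)$ with $\eta$ as in Lemma \ref{scalarlem}(b), so
$\gamma$ lies in the image of $D$. Each choice can be made bounded and linear
in $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{persthm}]
Take normal vectors and exponentials in an auxiliary metric which is Euclidean
near $p$. For a small affine field $a$ and a small normal field
$v\in C^{4,\alpha}_\mu$, the map $F=({\rm id}+\chi a)\circ\exp_v$ embeds $N$.
Put
$$\mathcal F(a,v,\psi)=F^*(\varphi+\psi).$$
Near $p$ this closed form is a cubic polynomial in
$\d v\in C^{3,\alpha}_{\mu-1}$, whose coefficients are constant modulo
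$C^{3,\alpha}_1$. As $\R\oplus C^{3,\alpha}_{\mu-1}$ is a Banach algebra
containing $C^{3,\alpha}_1$, the map $\mathcal F$ takes values in $\mathcal B$.
It is continuously differentiable for $\psi\in C^{10}$, by Taylor's theorem on
each annulus $r\sim\delta$ rescaled to unit size.

By Cartan's formula, the derivative in $(a,v)$ at the origin is $D(\chi a+v)$.
Since $D$ kills tangential fields, Proposition \ref{surjprop} and the Implicit
Function Theorem give a small solution of $\mathcal F(a,v,\psi)=0$ for each
small $\psi$.

It remains to estimate the higher derivatives of $v$. Let
$\sigma=({\rm id}+\chi a)^*(\varphi+\psi)$. The leading term of the equation
says that $\sigma|_p$ vanishes on $C$. The field $v$ solves the quasilinear
system $(\d^*\exp_v^*\sigma)^+=0$, a small perturbation of the elliptic system
$(\d^*\d\,\cdot)^+=0$ for self-dual forms. On the rescaled annuli it is
uniformly elliptic with uniformly smooth coefficients, and its left side at
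$v=0$ is $O(\delta)$ in every $C^k$. The rescaled $v$ is $O(\delta^{\mu-1})$
in $C^{4,\alpha}$, so by Schauder estimates it is $O(\delta^{\mu-1})$ in every
$C^k$. Thus $F(N)$ satisfies Definition \ref{csdfn}.
\end{proof}

\section{Anticanonical divisors}\label{divsec}

This section is algebraic. We write $L=-K_X$.

\subsection{Good divisors}

A $D_4$ singularity has the form $z^2+c(x,y)=0$, where $c$ is a cubic form with
distinct roots. Its Tjurina algebra $\C[x,y]/(c_x,c_y)$ is spanned by $1,x,y$
and any quadratic form outside the pencil $\langle c_x,c_y\rangle$. This pencil
has no base point. A deformation whose tangent space maps onto the Tjurina
algebra is \emph{versal}: every other deformation is induced from it
\cite{GLS}.

\begin{dfn}
A divisor $Q\in|L|$ is \emph{good} if its singularities are isolated and one of
them is a $D_4$ point whose Tjurina algebra is spanned by $H^0(L)$.
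\end{dfn}

If $X$, which may be singular, deforms together with these sections, then by
versality the $D_4$ point persists on a nearby divisor, and that divisor is
good. The condition is also constructible. So one example, on a member of a
family or on such a degeneration, gives a good divisor on the general member.

We use Bertini's theorem in the following form.
\begin{itemize}
\item[(B)] If $s$ is a general point of a complex submanifold $W$ of a space of
sections, then each singular point of $\{s=0\}$ is a common zero of $T_sW$.
\end{itemize}
To see this, apply Sard's theorem to the set of pairs $(s,y)$ with $y$ singular
on $\{s=0\}$, and differentiate $s(y)=0$.

\begin{lem}\label{redlem}
Let $X$ be a smooth projective 3-fold with $L=A+B$, where $A=\{a=0\}$ is a
smooth surface. Let $p\in A$ and $b\in H^0(B)$, and suppose that:
\begin{itemize}
\item[\emph{(i)}] $H^1(B)=0$, the system $|B|$ defines an immersion near $p$,
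and $\O_A(A)$ has a section $m$ with $m(p)\neq0$;
\item[\emph{(ii)}] $\{b=0\}$ has isolated singularities and is smooth at $p$,
and $\Gamma=\{a=b=0\}$ is a reduced irreducible curve;
\item[\emph{(iii)}] at $p$, either $\Gamma$ has an ordinary cusp, or it has a
node and some section of $L$ vanishes to order exactly 2 on both branches.
\end{itemize}
Then $|L|$ contains a good divisor.
\end{lem}

\begin{proof}
Choose coordinates $(u,x,y)$ at $p$ with $a=u$, $\d b|_p=\d u$, and
$b|_A=x^2+y^3$ or $xy$. By (i), $mb|_A$ extends to a section $R$ of $L$. For a
node, replace $R$ by a suitable combination with the section in (iii). In both
cases the quadratic part of $R|_A$ is then a nonzero square $l^2$, where $l$ is
a multiple of $x$ for a cusp, and of neither $x$ nor $y$ for a node. Adding an
element of $aH^0(B)$, we arrange that $R=l^2+O(3)$ on $X$. Choose
$b'\in H^0(B)$ with $b'=l+O(2)$ and, for small $t\neq0$, put
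$$s_t=a(b+2tb')+t^2R.$$

The quadratic part of $s_t$ is $(u+tl)^2$. On the plane $u=-tl$ its cubic part
is proportional to $lxy+O(t)$ for a node. For a cusp it is proportional to
$x^3+t(\kappa y^3+xq)+O(t^2)$, with $\kappa\neq0$ and $q$ quadratic. These
cubics have distinct roots, so $p$ is a $D_4$ point.

The spaces $aH^0(B)$ and $mH^0(B)|_A$ show that $H^0(L)$ gives all 1-jets at
$p$. The first also gives every quadratic form divisible by $l$ on the plane
$u=-tl$. This pencil has a base point, so it is not
$\langle c_x,c_y\rangle$. Hence $H^0(L)$ spans the Tjurina algebra.

Singular curves of $\{s_t=0\}$ could only converge to $\Gamma$ as $t\to0$. Near
a general point of $\Gamma$ we have $s_t=a_tb_t+t^ke_t$, where $a_t\to a$,
$b_t\to b$ and $e_0$ is a unit. For a node, $k=2$ and $e_0=R$. For a cusp,
write $R=mb+an$ locally, so that
$s_t=(a+t^2m)(b+2tb'+t^2n)-t^3m(2b'+tn)$. At a singular point we would have
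$a_t,b_t=O(t^k)$, hence $e_t=O(t^k)$, which is false. So the singularities are
isolated.
\end{proof}

\begin{prop}\label{splitprop}
Let $X$ be Fano with $L=A+B$, where $|A|$ and $|B|$ are free, the general $A$
is irreducible, $B$ is big, $AB^2\geq3$ and $LAB\geq4$. Then $X$ has a good
divisor.
\end{prop}

\begin{proof}
Take $A$ general. Nef divisors on $X$ have no higher cohomology, and
$H^1(B-A)=H^1(K_X+2B)=0$. So $|B|$ cuts out the complete system $|-K_A|$, which
maps $A$ birationally onto a del Pezzo surface of degree at least 3 with
rational double points. This surface is not ruled by lines. By biduality, a
general tangent hyperplane section $\Gamma$ has just one singularity, a node at
a general point $p$. Since $\omega_\Gamma$ is trivial, $\Gamma$ is irreducible
and rational.

The map given by $|B|$ is an immersion at $p$, with finite fibre through $p$.
So a general $b$ tangent to $A$ satisfies (ii), by (B). Finally, the Koszul
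complex shows that $H^0(L)$ maps onto $H^0(\Gamma,L)$, and $L$ has degree at
least 4 on $\Gamma$. This gives (iii), so Lemma \ref{redlem} applies.
\end{proof}

\begin{lem}\label{numlem}
Let $X$ be Fano with $L^3\geq18$ and with no del Pezzo fibration of degree at
most 3. If $L$ is a sum of two nonzero free classes, then it has a splitting as
in Proposition \ref{splitprop}.
\end{lem}

\begin{proof}
Write $L=A_1+\dots+A_k$ with the $A_i$ nonzero and free and with $k$ maximal.
Then each general $A_i$ is irreducible.

Suppose that $B=L-A$ is big for some $A=A_i$. As $-K_A=B|_A$ is free and big,
$AB^2\geq2$. If $A^2B=0$, the Hodge index theorem shows that $|A|$ is a del
Pezzo fibration, so its degree $AB^2$ is at least 4. If $A^2B>0$, we need only
exclude $AB^2=2$. In that case $B^3$ is even by adjunction, and log-concavity
of $A^3,A^2B,AB^2,B^3$ gives $L^3\leq16$.

Now suppose that no $L-A_i$ is big. We show that $L^3\leq12$. Every triple
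product which omits some $A_i$ vanishes, so $k\leq3$. If $k=3$, each $|A_i|$ is
a del Pezzo fibration of degree $d=2A_1A_2A_3$. Then $24=Lc_2=3(12-d)$, so
$L^3=3d=12$.

If $k=2$, write $L=A+B$. By symmetry it suffices to show that $AB^2\leq2$. If
$AB^2>0$ then $A$ is rational, and $|B|$ defines a contraction $X\to S$ onto a
surface of degree $n=\frac12AB^2$, whose general fibre has $L$-degree 2. Since
$\chi(-B)=-\chi(-A)=0$, Riemann--Roch gives $h^0(B)=n+2$. So $S$ is a surface
of minimal degree. As $B$ does not split, $S$ is either a plane, and we are
done, or a cone with $n\geq2$.

Suppose that $S$ is a cone with vertex $v$. Then $S\setminus\{v\}$ is not
simply connected, whereas $X$ is, so the fibre over $v$ contains a surface
$\Theta$. Since $A$ is ample on $\Theta$, the system $|A|$ also contracts $X$
onto a plane or cone $S'$, which $\Theta$ dominates. A general fibre over $S'$
has $B$-degree 2 and meets $\Theta$, so it maps to a ruling of $S$. Thus the
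surface $F$ over a general ruling maps to a curve in $S'$, which is a line
because $ABF=2$. These lines form a pencil through some point $v'$. The map
$X\to S\times S'$ is finite, so every $F$ meets the finite fibre over $(v,v')$,
and two general $F$ meet nowhere else. But two surfaces in a smooth 3-fold
cannot meet in a nonempty finite set.
\end{proof}

\subsection{The remaining families}

We quote three facts from the classification. If $b_2(X)\geq2$ and $|L|$ is
free, then $L$ is a sum of two nonzero free classes \cite{MM}. The families
with a del Pezzo fibration of degree 2 or 3 and with $|L|$ free are 2-2, 2-3,
2-4, 2-5, 3-2, $\P^1\times S_2$ and $\P^1\times S_3$ \cite{Liu}; degree 1 forces
base points. Finally, $L$ is very ample on the general member, except in the
\emph{hyperelliptic} families 1-1, 1-11, 2-2, 2-3 and $\P^1\times S_2$, where
it defines a double cover \cite{IP}.

\begin{thm}\label{goodthm}
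The general member of every family other than 1-1 has a good divisor. In the
hyperelliptic families it may be taken to be the preimage of a smooth surface
under the double cover.
\end{thm}

\begin{proof}
By Proposition \ref{splitprop}, Lemma \ref{numlem} and the tables, only
1-2 to 1-12, 2-2 to 2-10, 3-1, 3-2 and the two products remain. We write $H$
for a hyperplane class and $E$ for an exceptional divisor. Recall that a smooth
cubic surface has an irreducible cuspidal plane section $\Gamma$, cut out by
the tangent plane at a parabolic point $p$ which lies on no line.

\medskip\noindent\emph{Families 2-7, 2-9, 2-10.} These are blow-ups of a
quadric, of $\P^3$, and of an intersection of two quadrics. Proposition
\ref{splitprop} applies with $B=H$, since $(AB^2,LAB)$ is $(4,4)$, $(3,5)$ and
$(4,4)$ respectively.

\medskip\noindent\emph{Families 2-4 and 1-6 to 1-10.} Let $A\subseteq\P^3$ be a
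smooth cubic, with the usual basis $l,e_1,\dots,e_6$ of its Picard group. Let
$G$ be one of
$$0,\quad e_1,\quad e_1+e_2,\quad e_1+e_2+e_3,\quad l+e_1-e_2,\quad l+e_1.$$
Each is a sum of lines, and $H+G$ and $3H-G$ are nef and big on $A$. Let $X$ be
the blow-up of $\P^3$ along a general curve in $|3H-G|$. Then $L=A+H$ and
$\O_A(A)=\O_A(G)$, so Lemma \ref{redlem} applies to $\Gamma$.

For $G=0$ we obtain 2-4. Otherwise $L^3=10+3HG+G^2$ equals 12, 14, 16, 18 or
22. The system $|L|$ is free and contracts only the curves in $A$ orthogonal to
$H+G$, which include $e_1$. So the anticanonical model is a terminal Gorenstein
Fano 3-fold of Picard rank 1 and index 1. Such a 3-fold is smoothable
\cite{Namikawa}, and the smoothing has the same Picard rank, index and degree
\cite{JR}. These invariants characterize 1-6 to 1-10.

\medskip\noindent\emph{Families 2-5, 3-2.} Here $|A|$ is a pencil of cubic
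surfaces and $B=L-A$ is free. The base locus of $|B-A|$ is a surface
$\P^1\times C$. The system $|B|$ projects it to a curve $C\subseteq A$ and
embeds its complement. For 2-5, $X$ is the blow-up of a cubic 3-fold along a
plane cubic $C$. For 3-2, $X$ is the divisor $y_0F_0+y_1F_1=0$ in the scroll
with coordinates $(u_0,u_1;x_0,x_1,y_0,y_1)$, where the $F_i$ are quadrics in
the sections $x_i,u_iy_j$ of $B$, and $C$ is the line $y_0=y_1=0$. We may take
$\Gamma$ transverse to $C$. A general $b$ cutting out $\Gamma$ then has smooth
zero set by Bertini's theorem, and Lemma \ref{redlem} applies.

\medskip\noindent\emph{Double covers.} Each family below contains the double
covers of $\Sigma$ branched along smooth members of $|2M|$, and $L$ is the
pull-back of $L'$.
$$\begin{array}{c|c|c|c|c}
&\Sigma&M&L'&K_S^2\\\hline
\text{1-5}&V_5&H&H&5\\
\text{1-11}&\P(1,1,1,2)&\O(3)&\O(2)&9\\
\text{1-12}&\P^3&2H&2H&8\\
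\text{2-2}&\P^1\times\P^2&(1,2)&(1,1)&8\\
\text{2-3}&{\rm Bl}_{\rm line}\P^3&2H&2H-E&8\\
\text{2-6}&\text{flag 3-fold}&(1,1)&(1,1)&6\\
\text{2-8}&{\rm Bl}_{\rm point}\P^3&2H-E&2H-E&7\\
\text{3-1}&(\P^1)^3&(1,1,1)&(1,1,1)&6
\end{array}$$
A general $S\in|L'|$ is a del Pezzo surface of the stated degree, and
$H^0(2M)$ maps onto $H^0(-2K_S)$ because $H^1(2M-L')=0$. Blow up a general
point $p\in S$, with exceptional curve $e$. The class $-K_S-2e$ is nef, so
$|-2K_S-3e|$ is free and cuts out every cubic on $e$. We may therefore choose
the branch divisor to meet $S$ in a reduced curve with a triple point at $p$
whose tangent cone $c$ is general.

The preimage of $S$ then has isolated singularities and a $D_4$ point. Since
$L'$ embeds $S$, and not as a plane, its sections give $1,x,y$ and a nonzero
quadratic form at $p$. For general $c$ this form lies outside
$\langle c_x,c_y\rangle$, so the divisor is good.

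\medskip\noindent\emph{Families 1-2, 1-3, 1-4.} Use the divisor $s=0$ in the
affine complete intersections
\begin{gather*}
\{s=(z-y^2)^2+x^3+xy^2\},\qquad\{w=y^2,\ s=z^2+x^3+xy^2\},\\
\{w=y^2,\ v=x^2+y^2,\ s=z^2+xv\}.
\end{gather*}
In each case $c=x^3+xy^2$, and the affine linear functions give $1,x,y,y^2$ in
the Tjurina algebra. So the $D_4$ point persists on nearby smooth complete
intersections, all of whose hyperplane sections have isolated singularities
\cite{FL}.

\medskip\noindent\emph{The products $\P^1\times S_d$, $d=2,3$.} On a general
$S_d$ take an irreducible anticanonical curve $\{b=0\}$ with a cusp, and a
general anticanonical curve $\{b'=0\}$ through the cusp. Locally $b=x^2+y^3$
and $b'=y+\dots$. The divisor $b+u^2b'=0$ has isolated singularities, and a
$D_4$ point whose Tjurina algebra is spanned by the classes of $1,u,u^2,b'$.
For $d=2$ it covers a smooth surface in $\P^1\times\P^2$.
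\end{proof}

\section{Examples in compact $\GG_2$ manifolds}\label{exsec}

We recall the twisted connected sum, arrange a tame node on one side, and apply
Theorem \ref{persthm}.

\subsection{Twisted connected sums}\label{tcssec}

Let $X$ be Fano, let $P\in|L|$ be smooth and let $Q\in|L|$ be transverse to
$P$. Let $Z$ be the blow-up of $X$ along $P\cap Q$. The pencil gives
$f:Z\to\P^1$ with $f^{-1}(0)=Q$ and $f^{-1}(\infty)=P$. Put $Y=Z\setminus P$.
The \emph{lattice} of $X$ is its Picard group with the form $LDD'$. We use the
following results.

\begin{thm}\label{tcsthm}
\emph{(a) \cite[Theorem D]{HHN}} Give $P$ a hyperk\"ahler structure whose
K\"ahler class is restricted from a K\"ahler class on $X$. Then $Y$ has a
Calabi--Yau structure exponentially asymptotic to $\R\times\mathcal S^1\times P$.
By construction, $\Omega$ has a simple pole along $P$ and
$\omega=\kappa+f^*\beta+i\partial\db u$. Here $\kappa$ is a closed $(1,1)$-form
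on $Z$ extending the K\"ahler form of $P$, the 2-form $\beta$ on $\C$ is
asymptotically cylindrical, and $u$ decays exponentially.

\emph{(b) \cite[Propositions 6.9 \& 6.18]{CHNP}} Suppose that the lattices of
two families embed primitively in the $K3$ lattice with orthogonal images. Then
there are pairs $(X_i,P_i)$, in any prescribed nonempty Zariski open sets of
pairs, with structures as in \emph{(a)} related by a hyperk\"ahler rotation.

\emph{(c) \cite{Kovalev}, \cite[Theorem 3.12]{CHNP}, \cite[Corollary
2.8]{Langlais}} Given such a rotation, and any Calabi--Yau structures on the
$Y_i$ with these asymptotics, the $\mathcal S^1\times Y_i$ glue to compact
manifolds $M_T$ with holonomy $\GG_2$ for all large $T$. As $T\to\infty$, the
torsion-free 3-forms converge to the product form in every $C^k$ on compact
subsets of $\mathcal S^1\times Y_1$.
\end{thm}

The matching argument in \cite{Kovalev} was corrected in \cite{CHNP}, so we
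check the hypothesis of (b).

\begin{lem}\label{latlem}
The lattices $N_1,N_2$ of any two families embed as in \emph{(b)}.
\end{lem}

\begin{proof}
The $K3$ lattice is $\Lambda=3U\oplus2E_8$. A Fano 3-fold with $b_2\geq6$ is
$\P^1\times S_d$, and its lattice $U\oplus K_{S_d}^\perp(2)$ is primitive in
$U\oplus E_7(2)$. If both lattices have this type, use two copies of $U$ and
the diagonal and antidiagonal of $2E_8$.

Otherwise we may assume that $N_2$ has rank at most 5. It suffices to work over
each $\Z_p$: the theorems of Hasse--Minkowski and Witt then give embeddings in
an even unimodular lattice of signature $(3,19)$, which must be $\Lambda$. Now
$\Lambda\otimes\Z_p=11U$. Any quadratic form of rank $n$ can be written as
$\sum x_il_i$ with $l_i$ linear, so it embeds primitively in $nU$. This settles
the case where $N_1$ has rank at most 5. It also settles odd $p$, for which
$U\oplus E_8(2)\cong5U$.

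Over $\Z_2$ the complement of $U\oplus E_7(2)$ is $3U\oplus E_7(-2)$, which has
$3U\oplus2U(2)$ as a summand. A quadratic form in five variables vanishes on a
plane modulo 2. It can therefore be written as
$x_1l_1+x_2l_2+x_3l_3+2x_4l_4+2x_5l_5$, so it embeds primitively in this
summand.
\end{proof}

\subsection{Tame nodes}\label{findsec}

\begin{lem}\label{contlem}
Let $(X_\lambda,P,Q_\lambda)$ be a holomorphic family of triples as above, with
$P$ fixed. For small $\lambda$, the structure on $Y_0$ given by Theorem
\ref{tcsthm}(a) extends to Calabi--Yau structures on $Y_\lambda$ which have the
same asymptotic model and depend continuously on $\lambda$.
\end{lem}

\begin{proof}
Identify $Z_\lambda$ with $Z_0$ by diffeomorphisms which fix $P$ and preserve
$f$ near $P$. Normalize $\Omega_\lambda$ to have constant residue. Since
$h^{2,0}(Z_\lambda)=0$, the form $\kappa$ extends to closed $(1,1)$-forms
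$\kappa_\lambda$ in the same class. By the $\partial\db$-lemma on $P$ we may
keep $\kappa_\lambda|_P$ fixed. Choose a nonzero compactly supported 2-form
$\beta_0\geq0$ on $\C$, and consider
$$\omega_{\lambda,\tau,v}=\kappa_\lambda+f_\lambda^*(\beta+\tau\beta_0)
+i\partial_\lambda\db_\lambda(u+v).$$
Here $\tau\in\R$, and $v$ lies in $C^{2,\alpha}$ with a small exponential rate
of decay. The logarithm of the ratio of $\omega_{\lambda,\tau,v}^3$ to the
volume form of $\Omega_\lambda$ lies in $C^{0,\alpha}$ with the same rate.

Its derivative in $v$ at the origin is a multiple of the Laplacian, which is
injective with image the functions of integral zero \cite{LM,HHN}. Its
derivative in $\tau$ has positive integral. So the Implicit Function Theorem
solves the Monge--Amp\`ere equation, and Schauder estimates give decay of all
derivatives.
\end{proof}

\begin{prop}\label{tameprop}
Let $(X,P)$ be a general pair in its family, with a hyperk\"ahler structure on
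$P$ as in Theorem \ref{tcsthm}(a). After deforming $X$ with $P$ fixed if
necessary, there are a divisor $Q$ and a Calabi--Yau structure on $Y$ with
these asymptotics for which the only singularity of $Q$ is a tame node.
\end{prop}

\begin{proof}
We first find a family $(X_\lambda,P,Q_\lambda)$ which versally unfolds a $D_4$
point of $Q_0$. Outside 1-1, Theorem \ref{goodthm} gives a good divisor $Q_0$,
to which the general $P$ is transverse. We fix $X$ and vary $Q$ in $|L|$.

In 1-1, $X$ is the double solid $w^2=F$ and $P$ lies over a plane $\{s=0\}$.
Replacing $F$ by $F+sG$, with $G$ a quintic, does not change $P$, and allows
any 3-jet at a point off this plane. Fix a general plane and such a point on
it. Take $G$ general subject to the branch curve in that plane having an
ordinary triple point there. The double solid is smooth by Bertini's theorem,
and we vary both $G$ and $Q$.

Give $Y_\lambda$ the structures of Lemma \ref{contlem}. Write the $D_4$ point
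as $z^2+c(x,y)=0$. By versality, for each quadratic form $q(x,y,z)$ near $z^2$
there are a parameter $\lambda(q)$ and a chart, both continuous in $q$, in
which $Q_{\lambda(q)}=\{q+c=0\}$. Apply the Gram--Schmidt process to $(z,x,y)$,
using the metric of $Y_{\lambda(q)}$ at the origin. This gives unitary
coordinates $(z_q,x_q,y_q)$ with $z=k_qz_q$. For small $\epsilon>0$ the
continuous map
$$q\longmapsto z^2-2\epsilon k_q^2x_qy_q=k_q^2(z_q^2-2\epsilon x_qy_q)$$
sends a small closed ball about $z^2$ into itself. By Brouwer's theorem it has a
fixed point $q$. Then $Q_{\lambda(q)}$ has a node with tangent cone
$C_\epsilon$, which is tame by Proposition \ref{coneprop}.

It remains to remove the other singular points. The nearby divisors in $|L|$
on which this node $p$ persists form a smooth hypersurface, whose tangent space
consists of the sections vanishing at $p$. The node stays tame on them. By (B),
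on a general such divisor every singular point has the same image as $p$ under
$|L|$. If $L$ is very ample, it equals $p$. In the hyperelliptic families $Q$
covers a smooth surface, so $p$ is a ramification point and the same conclusion
holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Lemma \ref{latlem} and Theorem \ref{tcsthm}(b), there are matching pairs
$(X_i,P_i)$ with $(X_1,P_1)$ general. Choose $Q_1$ and the structure on $Y_1$
by Proposition \ref{tameprop}, and choose any $Q_2$ transverse to $P_2$. The
fibre $Q_1\subseteq Y_1$ is a $K3$ surface whose only singularity is a tame
node, and $H^1(Q_1,\O)=0$ by Kodaira vanishing on $X_1$.

By Theorem \ref{tcsthm}(c), near $\{0\}\times Q_1$ the torsion-free 3-form of
$M_T$ is $\varphi+\psi_T$, where $\psi_T$ is closed and tends to zero in
$C^{10}$. Theorem \ref{persthm} now gives the required 4-fold for all large
$T$.
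\end{proof}

\end{document}
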